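# The number of decompositions of a general tensor of perfect format

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tensor format is perfect if the number of entries is a multiple of the number of parameters of a rank-one term. Only in such a format can a general tensor have a unique shortest decomposition. Hauenstein, Oeding, Ottaviani and Sommese conjectured that this happens just for $(2,n,n)$, $(3,4,5)$ and $(2,2,2,3)$. We prove the conjecture for almost all perfect formats of each order. For any bound on the ratio of the sides, we prove it for all but finitely many formats, of all orders together. In these cases we show more: the number of shortest decompositions is exponentially large.

## 1. Introduction: decompositions at the generic rank

### 1.1. Notation

Vector spaces are complex, and vectors are written in boldface. A *format* is a list $2\le n_1\le\dots\le n_d$ of *sides*, with $d\ge3$. We put
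$$V=\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_d},\qquad e=1+\sum_j(n_j-1),\qquad r=\frac{n_1\cdots n_d}{e}.$$
The cone $\widehat X\subset V$ of tensors of rank at most one has dimension $e$. Its tangent space at $\mathbf x\ne0$ is denoted by $T_{\mathbf x}$. We reorder tensor factors freely.

### 1.2. Model and examples

We consider the $X$-rank decomposition for the Segre variety, that is, the CP decomposition
$$\mathbf v=\mathbf x_1+\dots+\mathbf x_r,\qquad \mathbf x_i\in\widehat X. \tag{1}$$
The format is *perfect* if $r$ is an integer. Then (1) has as many unknowns as equations. Let $\nu$ be its number of solutions for a general $\mathbf v$, up to the order of the terms. Thus $\nu\ge1$ means that the generic rank is $r$, and $\nu=1$ means that a general tensor is identifiable.

*Example 1.* For $(2,n,n)$, the Weierstrass–Kronecker normal form gives $\nu=1$.

*Example 2.* For $(3,4,5)$ and $(2,2,2,3)$, one also has $\nu=1$ [HOOS].

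*Example 3.* For $(3,3,5)$, one has $\nu=6$ ([tB]; see also [CO, §5]).

### 1.3. Goals and previous works

Comon, Qi and Usevich [CQU] placed decompositions of polynomial maps and of tensors in the common framework of $X$-rank. Their first question is when such a decomposition is unique, and their identifiability results concern ranks below the generic one. We study this question at the generic rank, for the basic example of the theory.

**Conjecture** (Hauenstein, Oeding, Ottaviani, Sommese [HOOS]). *The only perfect formats with $\nu=1$ are those of Examples 1 and 2.*

**Subgeneric ranks.** Identifiability is known here in wide ranges [COV, MM, BC]. These methods do not apply at rank $r$.

**The generic rank.** Galuppi and Mella [GM] proved the analogue of the conjecture for symmetric tensors. For polynomial vectors there are partial results [AGMO, BG]. For ordinary tensors, $\nu$ is known in the unbalanced range
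$$n_d\ge\prod_{j<d}n_j-\sum_{j<d}(n_j-1),$$
see [HOOS, Thm. 2.1]. Some small balanced formats were treated numerically in [HOOS]. To our knowledge, $\nu\ge2$ had not been proved for any infinite family of balanced formats.

### 1.4. Contribution and structure of this paper

We obtain the following.

1. The conjecture holds for a set of perfect formats of density one, in every order.
2. For each $R$, it holds for all but finitely many formats with $n_d\le Rn_1$, with no restriction on $d$.
3. It holds for $(a,b,c)$ with $c\le Rb$ once $a$ exceeds a constant depending only on $R$. For these formats $\nu$ is at least exponential in $r$.

We do not prove the whole conjecture. Remark 4.4 describes what is left.

The proof constructs a special tensor with many decompositions, all of which survive perturbation. The difficulty is that the tangent spaces at its $r$ special points must span $V$, with no dimension to spare. Perfectness lets us cut one factor into thin pieces, in each of which most of the conditions can be moved freely. This reduces the exact statement to inequalities about polynomial matrices, and these inequalities have room for error.

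Sections 2 and 3 set up the tools. Section 4 states the main results, and Section 5 contains the proofs.

## 2. Regular configurations and clusters

From now on the format is perfect. A configuration $(\mathbf x_1,\dots,\mathbf x_r)$ of nonzero points of $\widehat X$ is *regular* if $T_{\mathbf x_1}+\dots+T_{\mathbf x_r}=V$. This is an open condition. It says that the sum map $\widehat X^{r}\to V$ is a local isomorphism at the configuration.

**Definition 2.1.** A *cluster family of multiplicity $\kappa$* is an irreducible variety $\mathcal C\subset(\widehat X\setminus0)^5$, stable under simultaneous scaling, with the following property. The sum of a general member can be written as the sum of a member of $\mathcal C$ in at least $\kappa$ ways that differ as unordered sets. The members are called *clusters*.

**Lemma 2.2.** *Let $\mathcal C_1,\dots,\mathcal C_k$ be cluster families of multiplicity $\kappa$, and let $\mathcal O\subset\widehat X^{r-5k}$ be irreducible. If $\mathcal C_1\times\dots\times\mathcal C_k\times\mathcal O$ contains a regular configuration, then $\nu\ge\kappa^k$.*

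We use two known sources of clusters.

*Example 4 ($\kappa=6$).* This is the mechanism behind Example 3. Let $\dim P=\dim Q=3$. The Segre variety in $\mathbb P(P\otimes Q)$ has codimension $4$ and degree $6$. So the span of five general rank-one elements $\mathbf w_1,\dots,\mathbf w_5$ meets it transversally in exactly six points, any five of which are independent. Write the sixth as $\mathbf w_6=\sum\lambda_i\mathbf w_i$. For vectors $\mathbf b_i$ in a third space and each $j\le5$,
$$\sum_{i=1}^5\mathbf w_i\otimes\mathbf b_i=\mathbf w_6\otimes\frac{\mathbf b_j}{\lambda_j}+\sum_{i\le5,\ i\ne j}\mathbf w_i\otimes\Big(\mathbf b_i-\frac{\lambda_i}{\lambda_j}\mathbf b_j\Big).$$

*Example 5 ($\kappa=2$).* A general tensor of rank $5$ in $(\mathbb C^2)^{\otimes5}$ has exactly two decompositions [BoC].

To verify regularity we split one factor, as in [Str] and [AOP]. Write $V=W\otimes C$, where $C$ is one of the factors and $c=\dim C$. Let $C=\bigoplus_l C_l$, and suppose that each $s_l=r\dim C_l/c$ is an integer. Place $s_l$ of the points in the *slab* $W\otimes C_l$. We call them the *own* points of that slab, and the other points *foreign*.

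Every tangent space is then the direct sum of its intersections with the slabs. Consider a slab with $\dim C_l=h$ and $s$ own points.

- An own point contributes its tangent space within the slab, of dimension $e-c+h$.
- A foreign point $\mathbf y\otimes\mathbf c$ contributes the *fiber* $\mathbf y\otimes C_l$.

The dimensions add up exactly:
$$s(e-c+h)+(r-s)h=h\dim W. \tag{2}$$
In an irreducible family of such configurations, regularity can therefore be checked one slab at a time. A different specialization may be used for each slab.

Perfectness provides such splittings. Since $e$ divides $\prod n_j$, we can choose integers $n_j'$ with
$$n_j'\mid n_j,\qquad\prod_j n_j'=e. \tag{3}$$
Then $n_j/n_j'$ divides $r$. So the $j$-th factor may be cut into pieces whose dimensions are arbitrary multiples of $n_j'$.

## 3. Spaces of polynomial matrices

Let $B$ and $H$ have dimensions $b$ and $h$, and fix a basis of $B$. Let $\mathcal P$ be the space of polynomials $F(x)$ of degree less than $D$ with coefficients in $(B\otimes H)^*$. We view $F(x)$ as a $b\times h$ matrix. For a subspace $\mathcal K\subset\mathcal P$, define the closed cone
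$$\Sigma_g(\mathcal K)=\{F\in\mathcal K:\ \operatorname{rank}F(x)\le g\text{ for all }x\}.$$

**Lemma 3.1** (interpolation). *Let $\mathcal H\subset\mathcal P$ have dimension $ht$, where $t>hD$. Suppose that $\dim\Sigma_g(\mathcal H)\le gt$ for $0<g<h$. Then, for general $x_j\in\mathbb C$ and $\mathbf b_j\in B$, no nonzero $F\in\mathcal H$ satisfies*
$$F(x_j)(\mathbf b_j,\cdot)=0,\qquad j=1,\dots,t.$$

Call $\mathcal K$ *graded* if $\mathcal K=\bigoplus_i x^i\mathcal K_i$ with $\mathcal K_i\subset(B\otimes H)^*$. For subspaces $B_0\subset B$ and $\Gamma\subset H$, let $\mathcal K(B_0,\Gamma)$ consist of the elements of $\mathcal K$ that vanish on $B_0\otimes H+B\otimes\Gamma$. The next lemma replaces kernels that vary with $x$ by constant ones.

**Lemma 3.2.** *Let $\mathcal K$ be graded and $0<g<h$. There exist a coordinate subspace $B_0$ of dimension at most $g$ and a subspace $\Gamma$ of dimension $h-g$ such that*
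$$\operatorname{codim}_{\mathcal K}\Sigma_g(\mathcal K)\ \ge\ \dim\mathcal K(B_0,0)-\dim\mathcal K(B_0,\Gamma).$$

## 4. Main results

### 4.1. Lower bounds on the number of decompositions

Put $\omega=n_{d-1}n_d/e^2$. For fixed $d$, this is comparable to the ratio $n_{d-1}/n_d$.

**Theorem 4.1.** *Consider a perfect format such that*
$$n_{d-2}\,\omega\ge10^6\qquad\text{and}\qquad\omega^2\sqrt e\ge10^6. \tag{4}$$
*Then a general tensor has rank $r$, and $\nu\ge2^{\omega r/20000}$.*

For $d=3$ and sides $a\le b\le c$, we have $c\le e\le3c$. So (4) holds whenever
$$ab\ge9\cdot10^6\,c\qquad\text{and}\qquad b\ge9000\,c^{3/4}. \tag{5}$$

The second theorem covers formats with many small sides.

**Theorem 4.2.** *Consider a perfect format with $d\ge6$, $2^d>e$ and $r\ge150e^2$. Then a general tensor has rank $r$, and $\nu\ge2^{r/11}$.*

For instance, it applies to every perfect format $(2,\dots,2)$ with $d\ge31$.

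### 4.2. Consequences for the conjecture

**Corollary 4.3.**

1. *Fix $d$. Among the perfect formats of order $d$ with $e\le E$, the proportion with $\nu\ge2$ tends to $1$ as $E\to\infty$.*
2. *Fix $R$. Among the perfect formats of all orders with $n_d\le Rn_1$, only finitely many have $\nu\le1$.*
3. *Fix $R$. There are $a_0$ and $\delta>0$ such that $\nu\ge2^{\delta r}$ for every perfect format $(a,b,c)$ with $a\ge a_0$ and $c\le Rb$.*

*Remark 4.4.* For $d=3$, our results leave open the balanced formats that violate (4). These have a small shortest side or a strongly dominant longest side. We have not optimized the constants, and the finite set in part 2 is too large to be checked by computer.

## 5. Proofs

### 5.1. The lemmas of Sections 2 and 3

*Proof of Lemma 2.2.* Let $\pi$ be the map on $\mathcal C_1\times\dots\times\mathcal C_k\times\mathcal O$ that replaces each cluster by its sum. A regular configuration is isolated in its fiber, so $\pi$ is generically finite. The non-regular configurations form a proper closed subset, whose image is therefore not dense in the image of $\pi$. Hence a general fiber of $\pi$ consists of regular configurations.

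Such a fiber offers $\kappa$ choices for each cluster. The clusters can be rescaled independently, so we may assume that no summand occurring in one factor of the product occurs in another. We obtain $\kappa^k$ regular decompositions of one tensor, distinct as unordered sets. By the inverse function theorem, every nearby tensor has at least $\kappa^k$ decompositions. ∎

*Proof of Lemma 3.1.* Suppose that nonzero solutions exist for general $(x_j,\mathbf b_j)$. Over the open subset of $(\mathbb C\times B)^t$ where the solution space has minimal dimension, the projectivized solution spaces form an irreducible variety $I$. It has dimension at least $t(b+1)$ and is stable under permutations of the $t$ indices.

By this symmetry, there is a number $g$ such that $\operatorname{rank}F(x_j)=g$ for every $j$, on a dense open subset of $I$. The minors of $F$ have degree less than $t$. So those of size $g+1$ vanish identically, and $F\in\Sigma_g(\mathcal H)$. In particular $g\ge1$.

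On this open subset, the fibers of $I\to\mathbb P(\mathcal H)$ have dimension at most $t(1+b-g)$. Thus $\dim\Sigma_g(\mathcal H)\ge gt+1$. For $g<h$ this contradicts the hypothesis, and for $g=h$ it contradicts $\dim\mathcal H=ht$. ∎

*Proof of Lemma 3.2.* For each set $J$ of at most $g$ rows, consider the $F\in\Sigma_g(\mathcal K)$ whose rows in $J$ form a basis of the row space over $\mathbb C(x)$. These finitely many constructible sets cover $\Sigma_g(\mathcal K)$. Take one of maximal dimension, and let $B_0$ be the coordinate subspace given by $J$.

Map this set to its rows in $J$. The image has dimension at most $\dim\mathcal K-\dim\mathcal K(B_0,0)$. Given these rows, let $L$ be the space of polynomial row vectors of degree less than $D$ in their $\mathbb C(x)$-span. The fiber lies in a translate of $\mathcal K(B_0,0)\cap(B^*\otimes L)$.

Substitute $\tau x$ for $x$ and let $\tau\to0$. The space $\mathcal K(B_0,0)$ is unchanged, while $L$ tends to a graded space $L'=\bigoplus x^iL_i$. The dimension of the intersection cannot drop in the limit. Spanning at most $g$ dimensions over $\mathbb C(x)$ is a closed condition, so $\dim\sum_i L_i\le g$. Hence $L'$ vanishes on some $\Gamma$ of dimension $h-g$, and the fiber has dimension at most $\dim\mathcal K(B_0,\Gamma)$. Choose $\Gamma$ to maximize this number. ∎

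### 5.2. Proof of Theorem 4.1

Put $K=10^6$ and $\eta=10^{-4}$. We use the three genericity facts proved in Appendix A.

**Step 1: the slabs.** By (3), one of the two largest factors has $n_j'\le\sqrt e$. Call it $C$, and call the other one $B$. Let their dimensions be $c$ and $b$; either may be the larger. Let $Z$ be the product of the first $d-2$ factors. Put
$$D=\dim Z,\qquad\beta=b/e,\qquad\gamma=c/e.$$
Then $\omega=\beta\gamma$, $\ \beta+\gamma\le1$ and $r=De\omega$.

Since $c\ge\omega e\ge K\sqrt e$, we can cut $C$ into pieces whose dimensions $h$ are multiples of $n_j'$ and satisfy $\sqrt e\le h\le4\sqrt e$. The corresponding slab has $s=D\beta h$ own points. From (4),
$$D\omega\ge K,\qquad h\omega^2\ge K,\qquad h\le\frac{4e\omega^2}{K}\le\frac{4b\omega}{K}. \tag{6}$$

**Step 2: the family of configurations.** Call the standard basis tensors of $Z$ *cells*. Each cell has $e-b-c+1$ *neighbors*, which are the cells that differ from it in exactly one factor.

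Since $n_{d-2}\ge K/\gamma$, the basis of $\mathbb C^{n_{d-2}}$ can be divided into intervals with lengths between $8/\gamma$ and $18/\gamma$. An interval, together with a basis vector in each remaining factor of $Z$, gives a *block* $\alpha$ of cells. Its span $Z_\alpha$ consists of tensors of rank at most one. In each block choose $\lfloor|\alpha|/3\rfloor$ disjoint *triples* of cells. There are at least $D/4$ triples in total.

For each slab $Z\otimes B\otimes H$, with $\dim H=h$, and for each triple, take
$$u=\lfloor\eta\beta\omega h\rfloor\ge100$$
clusters as in Example 4. Here $P$ is the span of the triple, $Q$ is an arbitrary three-dimensional subspace of $H$, and the vectors $\mathbf b_i\in B$ are arbitrary. The other own points of the slab are arbitrary rank-one tensors in it, and we call them *ordinary*.

The total number of clusters is at least $0.99\,\eta\beta\omega cD/4\ge\omega r/50000$. Since $6^{1/50000}>2^{1/20000}$, Lemma 2.2 reduces the theorem to the regularity of a general configuration in this family.

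Fix a slab $Z\otimes B\otimes H$ for the rest of the proof, and let $t$ be the number of foreign ordinary points. We have $s\le4r/K$, and there are at most $2\eta\omega r$ cluster points. Together with (6), this gives
$$r/2\le t\le r,\qquad t\ge hD+4e. \tag{7}$$

**Step 3: specialization to blocks.** Write the points as $\mathbf z_i\otimes\mathbf b_i\otimes\mathbf c_i$. Assign each own point to a cell. The ordinary points are distributed as evenly as possible over all cells. The points of a cluster go to the cells of its triple, at most two to each. Put
$$m=\beta h+4u\le\beta h(1+4\eta\omega).$$
Each cell receives between $3\beta h/4$ and $\beta h+1$ ordinary points, and at most $m$ points in all.

For each own ordinary point, specialize $\mathbf z_i$ to a general vector of $Z_\alpha$, where $\alpha$ is the block of its cell. All other parameters remain general. Every own point and every foreign cluster point now belongs to a block.

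Let $N_\alpha\subset B$ be spanned by the vectors $\mathbf b_i$ of all such points in the block $\alpha$. By (6), the number of these vectors is at most
$$\frac{18}{\gamma}\Big(m+\frac53\eta\beta\omega c\Big)\le\Big(\frac{144}{K}+30\eta\Big)b\omega.$$
So they are linearly independent, and
$$\dim N_\alpha+6h\le b\omega/100. \tag{8}$$

Let $\mathcal H\subset(Z\otimes B\otimes H)^*$ be the annihilator of the own tangent spaces and of the fibers of the foreign cluster points. Order the cells lexicographically as $\mathbf f_0,\dots,\mathbf f_{D-1}$. Then $\mathbf z(x)=\sum_i x^i\mathbf f_i$ has rank one for every $x$. Contraction with $\mathbf z(x)$ identifies $(Z\otimes B\otimes H)^*$ with the space $\mathcal P$ of Section 3. We will prove that
$$\dim\mathcal H=ht,\qquad\dim\Sigma_g(\mathcal H)\le gt\quad(0<g<h). \tag{9}$$
This suffices. Indeed, take $\mathbf z_j=\mathbf z(x_j)$ for the $t$ foreign ordinary points. By Lemma 3.1, no nonzero element of $\mathcal H$ vanishes on all their fibers, so the slab is spanned.

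**Step 4: a graded model.** The tangent space in the slab at an own point of block $\alpha$ is the direct sum of two parts. The *inner part* is
$$Z_\alpha\otimes\mathbf b_i\otimes\mathbf c_i+\mathbf z_i\otimes B\otimes\mathbf c_i+\mathbf z_i\otimes\mathbf b_i\otimes H.$$
The other part has a basis of *outer vectors* $\mathbf z\otimes\mathbf b_i\otimes\mathbf c_i$. Here $\mathbf z$ is obtained from $\mathbf z_i$ by replacing one factor with a basis vector, in such a way that $\mathbf z$ lies in the span of another block.

Put $\mathbf w_i=\mathbf z_i\otimes\mathbf c_i$. Let $U_\alpha^+\subset Z_\alpha\otimes H$ be spanned by the $\mathbf w_i$ of the own ordinary points of $\alpha$ and by the whole spaces $P\otimes Q$ of the own clusters of $\alpha$. The space
$$E_\alpha=U_\alpha^+\otimes B+Z_\alpha\otimes N_\alpha\otimes H$$
contains the inner parts and the foreign cluster fibers of the block. Let $\mathcal K$ be the annihilator of all the $E_\alpha$ and all outer vectors. Then $\mathcal K\subset\mathcal H$.

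Now move each own $\mathbf z_i$ to its assigned cell, keeping the spaces $P\otimes Q$ fixed. Take the remaining parameters algebraically independent over $\mathbb Q$. The same definition then gives a graded space $\mathcal K^0$, which we describe cell by cell.

The space $U_\alpha^+$ becomes $\bigoplus_{z\in\alpha}z\otimes M_z$. Here $M_z\subset H$ is spanned by the $\mathbf c_i$ of the ordinary points assigned to $z$ and by the spaces $Q$ of the clusters on the triple containing $z$, if there is one. Thus $M_z$ is spanned by at most $m<h$ general vectors. In particular, $\dim U_\alpha^+$ does not drop.

The component of $\mathcal K^0$ at a cell $z\in\alpha$ is the annihilator of $B\otimes M_z+N_\alpha\otimes H$ and of $p_z$ tensors $\mathbf b_i\otimes\mathbf c_i$. These tensors come from points assigned to neighbors of $z$ outside $\alpha$. Hence
$$p_z\le m(e-b-c+1),$$
and their parameters are independent of $M_z$ and $N_\alpha$.

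For a coordinate subspace $B_0\subset B$ with $\dim B_0\le h$, let $\mathcal W_z$ be the annihilator of $B\otimes M_z+(N_\alpha+B_0)\otimes H$. By (8),
$$b_z:=b-\dim(N_\alpha+B_0)\ge b(1-\omega/100)+5h. \tag{10}$$
Put $\theta_0=\lfloor\gamma h(1-\beta/4)\rfloor$. Since $\dim\mathcal W_z\ge b_z(h-m)$, we get
$$\begin{aligned}\dim\mathcal W_z-p_z&\ge bh-m(e-c)-m-\omega bh/100\\&\ge\gamma bh-(4\eta+0.01)\,\omega bh-h\\&\ge b\theta_0+5h.\end{aligned} \tag{11}$$

Take $B_0=0$. By (11) and Fact A.3, the $p_z$ tensors impose independent conditions on $\mathcal W_z$. So the outer vectors are independent modulo $\bigoplus E_\alpha$ after the move. The dimensions of the $E_\alpha$ do not change under the move, so the same is true before it. In particular $\dim\mathcal K=\dim\mathcal K^0$. It follows that
$$\operatorname{codim}_{\mathcal H}\Sigma_g(\mathcal H)\ge\operatorname{codim}_{\mathcal K}\Sigma_g(\mathcal K)\ge\operatorname{codim}_{\mathcal K^0}\Sigma_g(\mathcal K^0). \tag{12}$$
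The first inequality holds because we intersect a cone with a linear subspace. The second is semicontinuity of fiber dimension in a projective family.

**Step 5: the dimension of $\mathcal H$.** By (2), we must show that the spaces annihilated by $\mathcal H$ in its definition are independent. By Step 4, it is enough to treat the inner parts and the foreign cluster fibers of a single block $\alpha$.

For an own point of $\alpha$, put $S_i=\mathbf z_i\otimes H+Z_\alpha\otimes\mathbf c_i$. For a foreign cluster point of $\alpha$, put $S_i=\mathbf z_i\otimes H$.

*Claim.* For each such $i$, the $\mathbf w_j$ of the own points $j\ne i$ of $\alpha$ are independent modulo $S_i$.

Consider first the own clusters of the block. Their spaces $Q$ have total dimension at most $|\alpha|u\le18\eta h<h$, so they are independent. Complete them to a direct sum decomposition of $H$. If $i$ is an own ordinary point, choose the last summand to contain $\mathbf c_i$. Then $S_i$ splits according to this decomposition, and we can examine the clusters separately.

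For a cluster that does not contain $i$, the component of $S_i$ is $\mathbf z_i\otimes Q$. It meets the span of the cluster's five $\mathbf w_j$ only in zero, because that span has just six rank-one directions and $\mathbf z_i$ is general. For the cluster containing $i$, if any, the intersection is $\mathbb C\mathbf w_i$, by the transversality in Example 4.

The remaining $\mathbf w_j$ are general rank-one elements of $Z_\alpha\otimes H$. Each of them enlarges the span until that space is filled. There is enough room, because $h-m-1\ge\gamma h/2$ and $|\alpha|\ge8/\gamma$ give
$$|\alpha|m+|\alpha|+h\le|\alpha|h.$$
This proves the claim.

A relation among the inner parts and the fibers has the form
$$\sum_{i\text{ own}}\mathbf w_i\otimes\mathbf b_i'+\sum_i\mathbf v_i\otimes\mathbf b_i=0,\qquad\mathbf v_i\in S_i,\quad\mathbf b_i'\in B.$$
The $\mathbf b_i$ are independent, so every $\mathbf v_i$ lies in the span of the $\mathbf w_j$. By the claim, $\mathbf v_i\in\mathbb C\mathbf w_i$ for own points and $\mathbf v_i=0$ for foreign ones. The claim also shows that the $\mathbf w_i$ are independent. Hence the contribution of each point is zero, and $\dim\mathcal H=ht$.

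**Step 6: ranks $g\ge\beta h/2$.** We first show that, for $1\le\theta\le\theta_0$,
$$\operatorname{codim}_{\mathcal K^0}\Sigma_{h-\theta}(\mathcal K^0)\ge bD\theta\,(1-\beta/50). \tag{13}$$
Put $g=h-\theta$, and take $B_0$ and $\Gamma$ from Lemma 3.2. Let $y_z=\dim(\Gamma\cap M_z)$.

The elements of $\mathcal W_z$ that vanish on $B\otimes\Gamma$ form a subspace $\mathcal W_z'$ of codimension $b_z(\theta-y_z)\le b\theta_0$. By (11), $\dim\mathcal W_z'\ge p_z+5h$.

Group the $p_z$ tensors into *units*, according to the ordinary point or the cluster they come from. The space $\Gamma$ may depend on these units. By Fact A.2, however, after discarding at most $\theta g$ units, the others are jointly generic over a field of definition of $\mathcal W_z'$. By Fact A.3, they impose at least $p_z-5\theta h$ independent conditions on $\mathcal W_z'$. On $\mathcal W_z$, all the units together impose at most $p_z$ conditions. So the cell $z$ contributes to $\dim\mathcal K^0(B_0,0)-\dim\mathcal K^0(B_0,\Gamma)$ at least
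$$b_z(\theta-y_z)-5\theta h\ \ge\ b(1-\omega/100)\,\theta-by_z, \tag{14}$$
where we used (10).

To bound $\sum y_z$, divide the cells into three classes, none of which contains two cells of one triple. Within a class the $M_z$ are jointly general. Since $\beta+\gamma\le1$,
$$\operatorname{codim}_H(\Gamma+M_z)\ge g-m\ge\omega h/4-4\eta\omega h\ge\omega h/5.$$
Fact A.1 and (6) now give
$$\sum_z y_z\le\frac{3\theta g}{g-m}=3\theta\Big(1+\frac{m}{g-m}\Big)\le\frac{21\,\theta}{\gamma}\le\frac{21\,\beta D\theta}{K}.$$
Summing (14) over the $D$ cells proves (13).

Now let $1\le\theta\le h(1-\beta/2)$. By (7), $t\le bD\gamma$. So by (12), the bound (9) for $g=h-\theta$ follows once the codimension of $\Sigma_g(\mathcal K^0)$ is at least $bD\gamma\theta$.

If $\theta\le\theta_0$, this follows from (13) and $\gamma\le1-\beta$. If $\theta>\theta_0$, use the inclusion $\Sigma_{h-\theta}\subset\Sigma_{h-\theta_0}$. By (6), $\theta_0\ge\gamma h(1-\beta/3)$. So the codimension is at least
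$$bD\gamma h(1-\beta/3)(1-\beta/50)\ge bD\gamma h(1-\beta/2)\ge bD\gamma\theta.$$

**Step 7: ranks $0<g<\beta h/2$.** Here we enlarge $\mathcal H$. It lies in the annihilator of the spaces $\mathbf z_i\otimes B\otimes\mathbf c_i$ of the own ordinary points. Move these $\mathbf z_i$ to their cells. The annihilator becomes a graded space $\mathcal K^1$, whose component at $z$ is the annihilator of $B\otimes M_z'$. The $M_z'$ are jointly general subspaces of dimension at least $3\beta h/4$.

By semicontinuity and Lemma 3.2, there is a $\Gamma$ of dimension $h-g$ with
$$\dim\Sigma_g(\mathcal H)\le\dim\Sigma_g(\mathcal K^1)\le ghD+b\sum_z\operatorname{codim}_H(\Gamma+M_z').$$
For every $z$ we have $\dim(\Gamma\cap M_z')\ge\dim M_z'-g\ge\beta h/4$. By Fact A.1, the last sum is at most $4g/\beta$. Hence, by (7),
$$\dim\Sigma_g(\mathcal H)\le g(hD+4e)\le gt.$$
This completes the proof of (9), and of the theorem. ∎

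### 5.3. Proof of Theorem 4.2

We need a version for several families of the stationarity argument of Ådlandsvik [Ad], Nenashev [Ne], and Blomenhofer and Casarotti [BC].

**Lemma 5.1.** *Let a group $G$ act irreducibly on $W$. Let $\mathcal F_1,\dots,\mathcal F_p$ be irreducible $G$-stable families of subspaces, of dimensions $q_1,\dots,q_p$, and put $q=\sum q_i$. If $\sum m_iq_i+q^2<\dim W$, then general subspaces, $m_i$ of them from each $\mathcal F_i$, are independent.*

*Proof.* Otherwise one of them, $U$, meets the sum $\Lambda_0$ of the others nontrivially. Obtain $\Lambda_{j+1}$ from $\Lambda_j$ by adding one general member of each family. Since $\dim U\le q$, we have $U\cap\Lambda_j=U\cap\Lambda_{j+1}$ for some $j<q$.

Replace one summand of $\Lambda_j$ by the new member of the same family. The resulting intersection with $U$ has the same dimension as before and lies in $U\cap\Lambda_{j+1}$. So it is the same subspace. Replacing the summands one at a time, we see that a fixed nonzero vector lies in $\Lambda_j$ for a general choice of all the summands.

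The vectors with this property form a $G$-stable subspace. Hence $\Lambda_j=W$, which is impossible for dimension reasons. ∎

Since $2^d>e$, some $n_j'$ in (3) equals $1$. Let $C$ be that factor, and cut it into $c$ lines. Each slab is a copy of $W$, the product of the other $d-1\ge5$ factors, and has $s=r/c$ own points.

In each slab, take $\lfloor s/10\rfloor$ clusters as in Example 5, and let the other points be ordinary. A cluster lies in a product of arbitrary planes in five fixed factors of $W$ and arbitrary lines in the remaining factors.

The five tangent spaces in $W$ at a general cluster are independent. Inside the small product, this holds because there are finitely many decompositions. In the directions leaving it through one factor, it holds because the five points remain linearly independent when that factor is omitted.

Fix a slab. Apply Lemma 5.1 to the product of the general linear groups of the factors of $W$, with three families:

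- tangent spaces at single points, of dimension $e-c+1$;
- sums of the tangent spaces at a cluster, of dimension $5(e-c+1)$;
- linear spans of clusters, of dimension $5$.

Here $q\le6e$. The number of foreign ordinary points is at least $(r-s)/2\ge r/4>q^2$. By (2) and the lemma, the contributions of all the other points are independent. The foreign ordinary points contribute general rank-one vectors of $W$, and by (2) these complete the span.

So a general configuration is regular. There are $c\lfloor s/10\rfloor\ge r/10-c\ge r/11$ clusters, and Lemma 2.2 finishes the proof. ∎

### 5.4. Proof of Corollary 4.3

*Part 1.* Implied constants depend on $d$. We have $\omega\ge n_{d-1}/(de)$. So if (4) fails and $e\le E$, then $n_{d-2}=O(E^{3/4})$. This leaves $O(E^{3(d-2)/4+1})$ choices of $n_1,\dots,n_{d-1}$. These determine $e-n_d$, and perfectness forces $e$ to divide $n_1\cdots n_{d-1}(e-n_d)$. By the divisor bound, at most $E^{3d/4-1/2+o(1)}$ perfect formats violate (4).

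On the other hand, take primes $p<q$ in $[\sqrt E/2,\sqrt E]$ and put $e=pq$. Choose $d-1$ sides in $[2,e/d]$, one of them a multiple of $p$ and another a multiple of $q$. The last side is determined by $e$, and the format is perfect. This gives at least a constant times $E^{d-1}/\log^2E$ perfect formats. Finally, $d-1>3d/4-1/2$.

*Part 2.* Here $n_1\le e\le dRn_1$ and $\omega\ge(dR)^{-2}$. So Theorem 4.1 applies if $n_1\ge10^{12}(dR)^8$. Otherwise $e\le10^{12}(dR)^9$. Since $r\ge2^d/e$, Theorem 4.2 then applies once $d$ is large in terms of $R$. Only finitely many formats remain.

*Part 3.* Condition (5) holds for $a\ge a_0(R)$, and $\omega\ge1/(9R)$. ∎

## Appendix A. Three facts on genericity

Let $\dim H=h$. The first fact is the usual Schubert dimension count. In coding theory, bounds of this kind define subspace designs.

**Fact A.1.** *Let $M_1,\dots,M_p\subset H$ be general subspaces of given dimensions. Then every $\Gamma\subset H$ of dimension $\theta$ satisfies*
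$$\sum_i\dim(\Gamma\cap M_i)\cdot\operatorname{codim}_H(\Gamma+M_i)\le\theta(h-\theta).$$

*Proof.* For fixed $\Gamma$, the $i$-th term is the codimension of the set of $M_i$ with that intersection dimension. The Grassmannian of the spaces $\Gamma$ has dimension $\theta(h-\theta)$. So the tuples violating the inequality for some $\Gamma$ are not dense. ∎

**Fact A.2.** *Let $\xi_1,\dots,\xi_p$ be tuples of complex numbers, jointly algebraically independent over a subfield $\mathbb F$. Let $\Gamma\subset H=\mathbb C^h$ have dimension $\theta$. After at most $\theta(h-\theta)$ tuples are discarded, the others are jointly algebraically independent over $\mathbb F(\Gamma)$.*

*Proof.* Adjoin the tuples to $\mathbb F(\Gamma)$ in order. The total loss of transcendence degree is at most $\operatorname{trdeg}_{\mathbb F}\mathbb F(\Gamma)\le\theta(h-\theta)$. Discard the tuples at which a loss occurs. ∎

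**Fact A.3.** *Let $\mathcal W\subset(B\otimes H)^*$ have dimension at least $5h$. Take at most five vectors $\mathbf c_i\in H$, each of which is general on its own, and then general vectors $\mathbf b_i\in B$. The tensors $\mathbf b_i\otimes\mathbf c_i$ impose independent conditions on $\mathcal W$.*

*Proof.* An element of $\mathcal W$ is determined by its contractions with a general basis of $H$. So $F\mapsto F(\cdot,\mathbf c_i)$ has rank at least $5$ on $\mathcal W$. It remains nonzero after at most four conditions are imposed. A general $\mathbf b_i$ therefore imposes a new condition. ∎
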